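# The Lin–Lunin–Maldacena droplet problem in M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Lin, Lunin and Maldacena reduced the half-BPS geometries of eleven-dimensional supergravity to a mixed boundary problem for the $SU(\infty)$ Toda equation. They expected droplets in the plane to determine smooth spacetimes. We prove this for every droplet configuration with smooth compact boundary, for both $AdS_7\times S^4$ and $AdS_4\times S^7$ asymptotics. The solution exists and is unique, the metric and flux are smooth everywhere, and there are no closed timelike curves.

## 1. The problem and the result

Let $x\in\mathbb R^2=\mathbb C$ and $y>0$. The operators $\nabla,\Delta,d_x$ act on $x$ only, and $*dx_1=dx_2$, $*dx_2=-dx_1$. The Toda equation for $u=e^D$ is
$$\Delta\log u+u_{yy}=0.\tag{1}$$
Put $p=yD_y$, $\omega=-\frac12*d_xD$ and $e^{6\lambda}=y^2(1-p)/p$. Lin, Lunin and Maldacena [LLM, §3] showed that, wherever $0<p<1$, the fields
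$$g=e^{2\lambda}\Big[-\frac{4(dt+\omega)^2}{1-p}+\frac p{y^2}\big(dy^2+u|dx|^2\big)+4g_{S^5}+\frac p{1-p}\,g_{S^2}\Big],$$
$$G=F\wedge \mathrm{vol}_{S^2},\qquad F=-4\Big[d\Big(\frac{yp}{1-p}(dt+\omega)\Big)+y\,d\omega-\tfrac12u_y\,dx_1\wedge dx_2\Big]$$
form a half-BPS solution of eleven-dimensional supergravity. At $y=0$ one of the two spheres must shrink.

A *droplet configuration* is a decomposition $\mathbb R^2=\mathcal D\sqcup\Gamma\sqcup\mathcal N$. Here $\mathcal D,\mathcal N$ are open, and $\Gamma=\partial\mathcal D=\partial\mathcal N$ is a nonempty finite union of disjoint smooth Jordan curves, called the *edge*.

The *LLM problem* asks for a continuous $u$ on $\{y\ge0\}$ that is a positive smooth solution of (1) for $y>0$ and satisfies the following.

* $u=0$ on $\overline{\mathcal D}\times\{0\}$. Here $S^5$ shrinks.
* $u$ is positive and $C^1$ near $\mathcal N\times\{0\}$, with $u_y=0$ on that set. Here $S^2$ shrinks.
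* As $|x|+y\to\infty$, we have $u\to1$ if $\mathcal D$ is bounded (the $AdS_7$ case), and $u/y\to1$ if $\mathcal N$ is bounded (the $AdS_4$ case).

Let $\mathcal M$ be $\mathbb R_t\times\{y\ge0\}\times S^5\times S^2$, with $S^5$ collapsed over $\overline{\mathcal D}$ and $S^2$ collapsed over $\overline{\mathcal N}$.

**Theorem.** *For every droplet configuration:*

**(a)** *The LLM problem has exactly one solution. The function $D-\log y$ extends smoothly to $\mathcal D$.*

**(b)** *$0<p<1$ for all $y>0$.*

**(c)** *$\mathcal M$ is a smooth 11-manifold, on which $g$ extends to a smooth Lorentzian metric and $G$ to a smooth four-form.*

**(d)** *$|\nabla D|^2+uD_y^2\le u_y/y$, and $(\mathcal M,g)$ has no closed timelike curves.*

**Previous results.** The type IIB analogue is linear and was solved in [LLM]. For M-theory, [LLM] states the general correspondence as an expectation. It gives explicit solutions for a disc, its complement, a half-plane and elliptical droplets.

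With an extra Killing field, Ward's transformation [W] linearizes (1). This leads to the electrostatic solutions of Lin–Maldacena [LM] and Donos–Simón [DS]. Special solutions without that symmetry are studied in [S] and, for the $AdS_5$ continuation, in [PSS]. Lunin [Lu] gives perturbative arguments for related BPS problems. I know of no earlier existence, uniqueness or regularity theorem for general droplets. The theorem above assumes no symmetry, smallness or analyticity, and allows any number of components.

**Method.** The starting point is the work of Chang and Liu [CL] on Poincaré–Einstein metrics, which builds on Li–Liu [LL]. They compare Toda solutions through the convexity in $y$ of $\int(u_1-u_2)_+\,dx$, and they remove a simple zero of $u$ by a radial lift to $\mathbb R^4$. We use both ideas throughout. Their Onofri estimates are not needed.

The new difficulty is the edge, where the boundary condition changes type and the equation degenerates. Sections 4–6 treat it. The oscillation argument there is in the spirit of Krylov's boundary estimate. The partial Legendre transform is in the spirit of Kinderlehrer–Nirenberg and Koch–Petrosyan–Shi [KPS]. Standard elliptic theory is used as in [GT].

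## 2. Tools

### Explicit solutions

If $u$ solves (1), so do $u^a=a^2u(x,y/a)$ for $a>0$, and $|f'|^2u(f(x),y)$ for holomorphic $f$ with $f'\ne0$.

The plane wave $U(n,y)$ of [LLM] is defined by
$$U=\xi,\qquad n=\xi-\tfrac12\eta^2,\qquad y=\xi\eta\qquad(\xi,\eta\ge0).\tag{2}$$
Put $r=|n|+y^{2/3}$ and $J=\xi+\eta^2\asymp r$. Then
$$\partial_n=J^{-1}(\xi\partial_\xi-\eta\partial_\eta),\qquad \partial_y=J^{-1}(\eta\partial_\xi+\partial_\eta).$$
Hence $U_y=-\eta_n$ and $(\log U)_n=\eta_y$, so $U(x_1,y)$ solves (1). Moreover $U(sn,s^{3/2}y)=sU(n,y)$, $U$ is nondecreasing in $n$, and
$$U\asymp r\ \ (n\ge0),\qquad U\asymp yr^{-1/2}\ \ (n\le0),\qquad |n\partial_n\log U^a|\le1,\qquad 1\le a\partial_a\log U^a\le2.\tag{3}$$

For $\epsilon>0$ define $U_\epsilon=\xi\ge\epsilon$ by
$$n=\xi-\epsilon-\epsilon\log(\xi/\epsilon)-\tfrac12\eta^2,\qquad y=(\xi-\epsilon)\eta.$$
The same first-order identities show that $U_\epsilon$ solves (1). It is smooth and even in $y$ near $\{n>0,\ y=0\}$. Also $U_\epsilon\ge U+\epsilon$, and $U_\epsilon\to U$ as $\epsilon\to0$.

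The two vacuum solutions of [LLM], $v_7<1$ and $v_4\ge y$, are given by
$$|x|^2=\frac1{(1-v_7)^2}-\frac{y^2}{v_7^2},\qquad |x|^2=\frac{v_4}{\sqrt{v_4^2-y^2}}-4v_4.\tag{4}$$
They solve the LLM problem when $\mathcal D$, respectively $\mathcal N$, is the unit disc. (For $|x|^2=\varrho(u,y)$, equation (1) reads $\partial_u[(4\varrho/u+\varrho_y^2)/\varrho_u]=\varrho_{yy}$, which is easily checked.) For a disc of radius $\rho$ the solutions are $v_7(x/\rho,y/\rho)$ and $\rho^2v_4(x/\rho,y/\rho^2)$. For $y>0$ these are strictly monotone in $\rho$. From (4),
$$v_7\ge\frac y{1+y},\qquad 4v_4\ge U(1-|x|^2,4y),\qquad v_4\le2y\ \text{ if }|x|\ge2\text{ or }y\ge1.\tag{5}$$

From now on $n(x)$ is the signed distance to $\Gamma$, positive in $\mathcal N$, and $U$ means $U(n(x),y)$.

### Face charts

Near a point of $\mathcal N$ we reflect evenly in $y$. Near a point of $\mathcal D$ we follow [CL] and put $y=|Z|^2/4$ with $Z\in\mathbb R^4$. Then $(y\phi)_{yy}=\Delta_Z\phi$, and $V=u/y$ solves
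$$\Delta_ZV+\operatorname{div}_x(V^{-1}\nabla V)=0.\tag{6}$$

Suppose $u\asymp1$ in the first chart, or $V\asymp1$ in the second. Then the equation is uniformly elliptic in divergence form. The set $\{Z=0\}$ has zero capacity and is removable. The De Giorgi and Schauder estimates therefore bound all derivatives.

Call a function *regular* if it is smooth for $y>0$ and in both face charts. By Whitney's theorem on even functions, a regular function is smooth in $(x,y^2)$ near $\mathcal N$ and in $(x,y)$ near $\mathcal D$.

### Comparison

Let $O\subset\mathbb R^2$ be bounded and open. The case $c=0$ of the next lemma is the argument of [CL, Lemma 2.1].

**Lemma 1.** *Let $h$ and $\Theta>0$ be smooth on $O\times(0,y_1)$, with*
$$h_{yy}-\frac cy\,h_y+\Delta(\Theta h)=0,\qquad c\in\{0,1\}.$$
*If $h<0$ near $\partial O\times(0,y_1)$, then $P(y)=\int_Oh_+\,dx$ is a convex function of $y^{1+c}$.*

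*Proof.* Kato's inequality, applied separately in $y$ and in $x$, gives
$$(\partial_y^2-\tfrac cy\partial_y)h_+\ge1_{\{h>0\}}(h_{yy}-\tfrac cyh_y),\qquad \Delta(\Theta h)_+\ge1_{\{h>0\}}\Delta(\Theta h).$$
Adding these and integrating in $x$ gives $P''-\frac cyP'\ge0$ in distributions. ∎

**Lemma 2.** *Let $u_1,u_2$ be positive solutions of (1) in $O\times(0,y_1)$. Suppose $h=u_1-u_2$ is continuous and bounded above on $O\times[0,y_1]$, negative near $\partial O\times(0,y_1)$, and nonpositive at $y=y_1$. On $E=\{h(\cdot,0)>0\}$, suppose that $h_y(\cdot,y)\to0$ pointwise as $y\to0$, with an integrable majorant. Then $u_1\le u_2$.*

*Proof.* Write $\log u_1-\log u_2=\Theta h$ with $\Theta>0$. By Lemma 1, $P$ is convex, and it is continuous on $[0,y_1]$. Moreover
$$P(y)-P(0)\ge\int_E\big(h(x,y)-h(x,0)\big)\,dx=o(y).$$
So $P$ is nondecreasing. Since $P\ge0$ and $P(y_1)=0$, we get $P\equiv0$. ∎

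The hypothesis on $E$ holds in either of two situations.

* **(S1)** Both solutions are smooth and even in $y$ near $\overline E\times\{0\}$.
* **(S2)** Both satisfy the Neumann condition on $E$, and $|\partial_yu_i|\le C\operatorname{dist}(x,\Gamma_i)^{-1/2}$ for smooth curves $\Gamma_i$.

## 3. Existence and uniqueness

**Lemma 3.** *Let $u$ be continuous on $\overline B_{2\rho}(x_0)\times[0,1]$, with $my\le u\le M$ and $m>0$. Suppose $u$ solves (1), satisfies the boundary condition on $\mathcal N$, and equals a constant $\epsilon\ge0$ on $\overline{\mathcal D}$. There is $a=a(m,M,\rho)$ such that, with $z=x-x_0$:*

1. *if $B_\rho(x_0)\subset\mathcal D$, then $u\le a^2|z|^{-2}U_\epsilon(\log(|z|/\rho),y/a)$, where $U_0=U$;*
2. *if $B_\rho(x_0)\subset\mathcal N$, then $u\ge(a\rho)^{-2}v_4(z/\rho,ay)$.*

*Proof.* (1) Use the barrier with any $\epsilon'>\epsilon$ in place of $\epsilon$. For large $a$, independent of $\epsilon'$, (3) shows that it exceeds $M$ on $|z|=2\rho$ and on $y=1$. It tends uniformly to infinity as $z\to0$. If $a>2\rho$ it exceeds $\epsilon$ everywhere, so $\overline E$ avoids $\overline{\mathcal D}$. Apply Lemma 2 with (S1) on an annulus, and let $\epsilon'\downarrow\epsilon$.

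(2) By shrinking the disc and passing to the limit, we may assume $\overline B_\rho(x_0)\subset\mathcal N$. By (5), for large $a$ the barrier is less than $my$ on the side and the top. On $\overline E\subset\overline B_\rho(x_0)$ it is at least $u>0$. So (S1) holds and Lemma 2 applies. ∎

When $\epsilon=0$, or in the limit $\epsilon\to0$, Lemma 3 gives
$$C^{-1}U\le u\le CU\quad\text{locally}.\tag{7}$$
Indeed, for $x$ near $\Gamma$, use the two discs of a fixed radius tangent to $\Gamma$ at the point nearest to $x$, together with (3) and (5). For other $x$, use a disc containing $x$ and the bounds $my\le u\le M$.

Choose two concentric discs, one compactly contained in the bounded phase and one compactly containing it. Denote their vacuum solutions by $\underline u\le\overline u$. The zero set of $\underline u$ contains a neighbourhood of $\overline{\mathcal D}$, and that of $\overline u$ lies in $\mathcal D$.

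**Existence.** For large $R$ and $\epsilon>0$, we solve (1) on
$$\big(B_R\times(-R,R)\big)\setminus\big(\overline{\mathcal D}\times\{0\}\big)$$
with the Lipschitz boundary data $\underline u(x,|y|)+\epsilon$.

To do so, consider the convex set of functions $v\in L^2$, even in $y$, with values between $\epsilon$ and the maximum of the data. Send $v$ to the solution of $\operatorname{div}_x(v^{-1}\nabla u)+u_{yy}=0$ with these data. This is a continuous compact self-map, so it has a fixed point $u_{R,\epsilon}$. The fixed point is smooth inside. It is continuous up to the boundary by Wiener's criterion [LSW], because near each boundary point the complement contains a flat disc at every small scale.

Lemma 2 with (S1) gives $u_{R,\epsilon}\ge\underline u$, so Lemma 3 applies. Let $\epsilon\to0$ along a subsequence. The limit $u_R$ satisfies (7) and the boundary conditions at $y=0$. The convergence is locally uniform on $\overline B_R\times(0,R]$, since there the equations are locally uniformly elliptic, independently of $\epsilon$. So $u_R=\underline u$ on the side and the top.

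In the $AdS_7$ case $u_R\le1$. In the $AdS_4$ case Lemma 2 with (S1) gives $u_R\le\overline u$. Thus (7) holds uniformly in $R$. A subsequential limit as $R\to\infty$ solves the LLM problem.

**Estimates for an arbitrary solution.** Let $u$ be any solution and let $a>1$. Outside a compact set, $\underline u^{1/a}<u<\overline u^{\,a}$ for $y>0$. Apply Lemma 2 with (S1) on large cylinders and let $a\to1$. This gives
$$\underline u\le u\le\overline u.\tag{8}$$
Hence (7) holds, and (6) shows that $D-\log y$ is smooth up to $\mathcal D$.

For $x_0\in\Gamma$, the rescalings
$$u_s(x,y)=s^{-1}u(x_0+sx,\ s^{3/2}y)\tag{9}$$
solve (1) and satisfy (7) uniformly. So they have uniform derivative bounds, in the face charts, on compact sets away from the rescaled edge. In particular $|u_y|\le Cr^{-1/2}\le C|n|^{-1/2}$ near $\Gamma$.

**Uniqueness.** Let $u,\tilde u$ be solutions and $a>1$. Lemma 2 with (S2) on large cylinders gives $u\le\tilde u^{\,a}$. Let $a\to1$ and exchange the two solutions. This proves (a).

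## 4. The leading term at the edge

Near $\Gamma$ use Fermi coordinates $(\sigma,n)$, in which
$$|dx|^2=dn^2+\gamma^2d\sigma^2,\qquad \gamma=1+\kappa(\sigma)n.$$
Define $A(x,y)$ by requiring $u=U^a$ at $(x,y)$ with $a=e^{A}$. By (3) and (7), $A$ is well defined and bounded near $\Gamma$. Put $\mathcal Q_s=B_s(x_0)\times(0,s^{3/2})$.

**Proposition 4.** *There is $\alpha\in(0,1)$ such that $\operatorname{osc}_{\mathcal Q_s}A\le Cs^\alpha$, uniformly in $x_0\in\Gamma$.*

*Proof.* It suffices to show, for small $s$, that
$$\operatorname{osc}_{\mathcal Q_{s/10}}A\le(1-c)\operatorname{osc}_{\mathcal Q_{4s}}A+Cs.\tag{10}$$
Rescale by (9), which preserves $A$, and rotate so that $\nabla n(0)=(1,0)$. Then $|n-x_1|\le C_0sx_2^2$ in $B_4$.

Let $A_-$ and $A_+$ be the infimum and supremum of $A$ on $\mathcal Q_4$, and put $\delta=A_+-A_-$ and $a_-=e^{A_-}$. We may assume $\delta\ge C_1s$ with $C_1$ large. Suppose first that $A(0,1)\ge A_-+\delta/2$.

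*Step 1: a gain away from the edge.* Consider the connected set
$$\Sigma=\{(x,y)\in\overline{\mathcal Q}_2:\ |x_1|\ge\tfrac1{20}\text{ or }y\ge\tfrac12\}.$$
On a fixed neighbourhood of $\Sigma$, the function $\phi=\log\big(u/U^{a_-}(x_1,y)\big)$ satisfies
$$\phi\ge-Cs,\qquad \Delta\phi+(\tilde u\phi)_{yy}=0,$$
where $\tilde u$ is the logarithmic mean of the two solutions. In the face charts this equation is uniformly elliptic with uniformly smooth coefficients. Harnack's inequality for $\phi+Cs$ gives $\phi\ge c\delta-Cs$ on $\Sigma$. Hence $A\ge A_-+c_1\delta$ on $\Sigma$.

*Step 2: carrying the gain to the edge.* Put $z=x_1+ix_2$, $\tau=c_2\delta$ and $\mu=2C_0s$. Choose $c_2$ small and then $C_1$ large, so that $\tau^2+\mu\ll\tau$. Define
$$f=z+\tau z^3+\mu z^2,\qquad a=a_-e^{\tau/2},\qquad b=|f'|^2\,U^a(\operatorname{Re}f,y).$$
Then $b$ solves (1). With $m=1+\tau(x_1^2-3x_2^2)+\mu x_1$, we have in $B_1$
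$$\operatorname{Re}f=mx_1-\mu x_2^2\le mn,$$
with equality when $x_2=0$. By (3),
$$\log\frac b{U^a}\le2\log|f'|+|\log m|=6\tau(x_1^2-x_2^2)+\tau|x_1^2-3x_2^2|+O(\tau^2+\mu).$$
The right side is at most $10\tau$ in $\overline B_1$. It is at most $-2\tau$ where $|z|=1$ and $|x_1|\le\frac1{10}$. Also $\tau/2\le\log(U^a/U^{a_-})\le\tau$.

Thus $b<U^{a_-}\le u$ on the part of the side of $\mathcal Q_1$ where $|x_1|\le\frac1{10}$. The rest of the side and the top lie in $\Sigma$, and there $b<u$ provided $11c_2<c_1$. Since $\{\operatorname{Re}f>0\}\subset\mathcal N$, Lemma 2 with (S2) gives $b\le u$ in $\mathcal Q_1$.

On $x_2=0$ we have $\log(b/U^a)\ge2\log|f'|-|\log m|\ge-\tau/4$. So $A\ge A_-+\tau/8$ there. Repeat Step 2 centred at each point of $\Gamma\cap B_{1/5}$, using the same $\Sigma$. The normal segments through these points cover $B_{1/10}$, so $A\ge A_-+\tau/8$ on $\mathcal Q_{1/10}$.

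If instead $A(0,1)\le A_+-\delta/2$, replace $(A_-,\tau,\mu)$ by $(A_+,-\tau,-\mu)$ and reverse the inequalities. This proves (10). ∎

So $A$ has a limit $\log a(\sigma)$ on $\Gamma$. Where $r\asymp s$ and $|\sigma-\sigma_0|\le s$, the function $\log(u/U^{a(\sigma_0)})$ is $O(s^\alpha)$ and has bounded rescaled derivatives of all orders. By interpolation,
$$\text{each rescaled derivative of }\log(u/U^{a(\sigma_0)})\text{ is }O(s^{\alpha/2})\text{ there.}\tag{11}$$

## 5. Smoothness along the edge

In the coordinates (2), write $\xi=|w|^2/4$ with $w\in\mathbb R^2$, and put $X=(w,\eta)\in\mathbb R^3$. Then $r\asymp|X|^2$. Regular functions near $\Gamma$ are exactly the smooth functions of $(\sigma,X)$, $X\ne0$, that are radial in $w$ and even in $\eta$.

Let $T=\partial_\sigma$ at fixed $(n,y)$. We write
$$\phi=O_*(r^\mu)\quad\text{if}\quad|\partial_X^\beta T^k\phi|\le C_{\beta k}\,r^{\mu-k-|\beta|/2}\ \text{ for all }\beta,k,$$
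$$\phi=O_\sharp(r^\mu)\quad\text{if}\quad|\partial_X^\beta T^k\phi|\le C_{\beta k}\,r^{\mu-|\beta|/2}\ \text{ for all }\beta,k.$$
In both classes $\partial_n$ lowers $\mu$ by $1$, and $\partial_y$ lowers it by $3/2$. The estimates for (9) say that $\log(u/U)=O_*(1)$.

**Proposition 5.** *The function $a(\sigma)$ is smooth. After decreasing $\alpha$,*
$$u=U^{a(\sigma)}e^\psi,\qquad \psi=O_\sharp(r^\alpha).$$

*Proof.* Let $LW=\Delta W+(uW)_{yy}$ be the linearization of (1).

*Step 1: a barrier.* Differentiating (1) gives $L(2-p)=0$ and $LD_n=O(r^{-2})$. Put $q=(2-p)/D_n$. For the plane wave,
$$2-p\in[1,2],\qquad q=2\xi+\eta^2,\qquad q_n^2+Uq_y^2=4.$$
By (11), our solution therefore satisfies, near $\Gamma$,
$$2-p\asymp1,\qquad q\asymp r,\qquad |\nabla q|^2+uq_y^2\ge1.$$

The operator $\tilde Lv=(2-p)^{-1}L((2-p)v)$ has no zeroth-order term, and $\tilde L(1/q)=O(r^{-2})$. For $0<\epsilon<1$ and small $r$, the chain rule gives
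$$\tilde Lq^{-\epsilon}=O(r^{-1-\epsilon})-\epsilon(1-\epsilon)q^{-2-\epsilon}\big(|\nabla q|^2+uq_y^2\big)\le-c_\epsilon r^{-2-\epsilon}.$$
This yields the following estimate for $0<\epsilon<\epsilon'<1$ and small $r_0$.

> **(M)** Suppose $W$ is regular, $W=o(r^{-\epsilon'})$, $|LW|\le Mr^{-2-\epsilon}$ for $r\le r_0$, and $|W|\le M$ at $r=r_0$. Then $|W|\le CMr^{-\epsilon}$.

To see this, consider $v=\pm W/(2-p)-CMq^{-\epsilon}-\delta q^{-\epsilon'}$ with $C$ large and $\delta>0$. It satisfies $\tilde Lv>0$, and it is negative at $r=r_0$ and near $r=0$. It has no interior maximum, and points of $\mathcal D$ and $\mathcal N$ are interior points in the face charts. So $v\le0$. Now let $\delta\to0$.

*Step 2: tangential derivatives.* We prove by induction on $k\ge1$ that
$$T^kD=O_*(r^{-\epsilon})\quad\text{for every }\epsilon>0.\tag{12}$$
Applying $T^k$ to (1) gives $L(T^kD)=\mathcal E_k$. The right side is a sum of terms of two kinds:

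* first and second $x$-derivatives of $T^jD$, $j<k$, with smooth coefficients;
* terms $(u\,T^{j_1}D\cdots T^{j_l}D)_{yy}$ with $1\le j_i<k$.

So (12) for orders below $k$ gives $\mathcal E_k=O_*(r^{-2-\epsilon})$. By rescaled Schauder estimates, it is then enough to prove $|T^kD|\le Cr^{-\epsilon}$.

For $k=1$, (11) gives $TD=O(r^{-1+\alpha/2})$, so (M) applies.

Now assume (12) up to order $k$. Let $\delta_h$ be the difference quotient in $\sigma$, and put $W=\delta_hT^kD$. For fixed $h$ we have $W=O(r^{-\epsilon})$. Moreover
$$LW=\delta_h\mathcal E_k-(\delta_hL)\,T^kD(\cdot+h).$$
Since $T\mathcal E_k=O(r^{-2-\epsilon})$ and $Tu=O_*(r^{1-\epsilon})$, the right side is $O(r^{-2-2\epsilon})$ uniformly in $h$. Apply (M) and let $h\to0$. This proves (12) at order $k+1$.

*Step 3: interpolation.* We now know that $\varphi=\log(u/U)$ is $O_\sharp(r^{-\epsilon})$. For $n>0$, the difference $\varphi(\cdot,n,0)-\varphi(\cdot,n/2,0)$ is $O(n^\alpha)$ in $C^0(\Gamma)$ and $O(n^{-\epsilon})$ in every $C^k(\Gamma)$. It is therefore $O(n^{\alpha/2})$ in every $C^k(\Gamma)$. So $2\log a=\lim_{n\downarrow0}\varphi(\cdot,n,0)$ is smooth.

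Finally, $\psi$ is both $O(r^\alpha)$ and $O_\sharp(r^{-\epsilon})$. Interpolating on $\Gamma$ times rescaled dyadic annuli gives $\psi=O_\sharp(r^{\alpha/2})$. ∎

## 6. Smooth coordinates at the edge

### A potential

Let $(\xi_0,\eta_0)$ and $X_0=(w_0,\eta_0)$ be the coordinates (2) with $y/a(\sigma)$ in place of $y$. Then $U^a=a^2\xi_0$. The change $X\mapsto X_0$ is smooth for $X\neq0$ and homogeneous of degree one, so it preserves the classes $O_\sharp$.

Let $\mathcal A^\mu$ denote the functions on $\{n<0\}$, near $\Gamma$, with $|T^k\partial_n^j\phi|\le C_{jk}|n|^{\mu-j}$. By Proposition 5,
$$u_y(\cdot,0)\in a\,(2|n|)^{-1/2}+\mathcal A^{\alpha-1/2}.$$
Let $I$ be double integration in $n$ from $0$. For $\mu>-1$, $I$ maps $\mathcal A^\mu$ to $\mathcal A^{\mu+2}$, and $1-\Delta I$ maps $\mathcal A^\mu$ to $\mathcal A^{\mu+1}$.

Let $\Psi_0$ be an asymptotic (Borel) sum of $-\sum_{k\ge0}I(1-\Delta I)^ku_y(\cdot,0)$, extended by zero to $n\ge0$. On $n<0$,
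$$\partial_n\Psi_0\in a\sqrt{2|n|}+\mathcal A^{\alpha+1/2}.$$
The error $\chi=\Delta\Psi_0+u_y(\cdot,0)$ extends smoothly across $\Gamma$ and vanishes for $n\ge0$.

Put $\Psi=\Psi_0+\int_0^yD\,dy'$. For $n\ne0$, equation (1) gives
$$\Psi_y=D,\qquad \Delta\Psi+u_y=\chi.\tag{13}$$
Since $|D|+|\nabla D|\le Cy^{-2/3}$, the function $\Psi$ is $C^1$ across $\{n=0,\ y>0\}$. So (13) holds weakly there, and $\Psi$ is smooth for $y>0$.

Define $\nu=\Psi_n$, $\theta=T\Psi$ and $\Xi=yD-\Psi$. These functions are smooth up to $\mathcal D$, and extend smoothly across $\mathcal N$ as odd functions. We claim that
$$\tilde\nu:=\nu-a\eta_0=O_\sharp(r^{\alpha+1/2}),\qquad \theta=O_\sharp(r^{3/2}),\qquad\Xi=O_\sharp(r^{3/2}).\tag{14}$$
They satisfy
$$\tilde\nu_y=\psi_n,\qquad \theta_y=TD,\qquad \Xi_y=p,$$
$$\tilde\nu_n=\chi-(u-U^a)_y-\kappa\gamma^{-1}\nu-\gamma^{-1}T(\gamma^{-1}\theta),\qquad\theta_n=T\nu,\qquad\Xi_n=yD_n-\nu.$$
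Integrating the first row in $y$ gives the bounds (14) for all pure $T$-derivatives. Both rows, together with $\partial_X=n_X\partial_n+y_X\partial_y$, then give the remaining bounds by induction on the number of $X$-derivatives.

### The Legendre transform

By (14),
$$(ae^{\psi/2}w_0,\ \nu)=aX_0+O_\sharp(r^{\alpha+1/2}).$$
For each $\sigma$, this map of $X_0$ is a $C^1$ diffeomorphism near $0\in\mathbb R^3$, smooth away from $0$. It commutes with rotation of $w_0$ and reflection of $\eta_0$. By the chain rule, it and its inverse preserve the classes $O_\sharp$.

**From now on $X=(w,\eta)$ denotes these new coordinates.** Thus
$$\xi=|w|^2/4=u,\qquad\eta=\Psi_n.$$
Define $H=n\Psi_n+y\Psi_y-\Psi=n\nu+\Xi$. It is radial in $w$ and odd in $\eta$. Since $dH=n\,d\eta+y\,d\xi/\xi-\theta\,d\sigma$,
$$n=H_\eta,\qquad y=\xi H_\xi,\qquad T\Psi=-H_\sigma.\tag{15}$$

**Proposition 6.** *$H$ is a smooth function of $(\sigma,\xi,\eta)$, including at $\xi=\eta=0$, and*
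$$H=a^{-2}\big(\xi\eta-\tfrac16\eta^3\big)+O(|X|^5).$$

*Proof.* By (14), $H=O_\sharp(r^{3/2})$. So every $\partial_\sigma^kH$ is $C^{2,1}$ in $X$, uniformly in $\sigma$, and its 2-jet vanishes at $X=0$.

From now on let
$$J=n_\xi y_\eta-n_\eta y_\xi=|\nabla_wH_\eta|^2-H_{\eta\eta}\Delta_wH.$$
Inverting the Jacobian matrix of (15) gives $J(\Psi_{nn}+u_y)=-\Delta_XH$ and
$$J\,T^2\Psi=-JH_{\sigma\sigma}+2H_{\sigma\eta}\nabla_wH_\sigma\cdot\nabla_wH_\eta-H_{\eta\eta}|\nabla_wH_\sigma|^2-H_{\sigma\eta}^2\Delta_wH=:B.$$
So (13) becomes
$$\Delta_XH=\gamma^{-2}B+J\big(\kappa\gamma^{-1}\eta+\kappa'\gamma^{-3}H_\eta H_\sigma-\chi\big),\qquad\gamma=1+\kappa H_\eta.\tag{16}$$
Here $\chi$ is extended as an odd function of $\eta$. It vanishes near $\{\eta=0,\ X\ne0\}$ and is $O_\sharp(r^\mu)$ for every $\mu$, so it is a smooth function of $(\sigma,X)$. By parity and continuity, (16) holds on a full neighbourhood of $X=0$.

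The derivative of the right side of (16) with respect to $\nabla_X^2H$ vanishes at $X=0$. So for fixed $\sigma$ the equation is uniformly elliptic in $X$ near $0$. Also, every factor containing a $\sigma$-derivative of $H$ contains at most one $X$-derivative.

Suppose all $\partial_\sigma^kH$ are bounded in $C^{j,1/2}_X$ for some $j\ge2$. Then (16) is an elliptic equation for $\nabla_X^2H$ with $C^{j-1,1/2}$ coefficients, so $H$ is bounded in $C_X^{j+1,1/2}$. Next differentiate (16) $k$ times in $\sigma$. This gives a linear elliptic equation for $\partial_\sigma^kH$ whose coefficients and right side are $C^{j-1,1/2}$, by induction on $k$. Hence all $\partial_\sigma^kH$ are bounded in $C_X^{j+1,1/2}$.

By induction on $j$, $H$ is smooth in $(\sigma,X)$. By Whitney's theorem it is smooth in $(\sigma,\xi,\eta)$. The cubic term follows from parity and $H_\eta=n=a^{-2}(\xi-\eta^2/2)+o(|X|^2)$. ∎

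Consequently there are positive smooth functions $m_1,m_2,m_3$ of $(\sigma,\xi,\eta^2)$ such that
$$y=\xi\eta\,m_1,\qquad n_\eta=-\eta\,m_2,\qquad J=\xi m_3+\eta^2m_1m_2.$$
Explicitly, $m_3=n_\xi(\eta m_1)_\eta+\eta^2m_2\,\partial_\xi m_1$. On $\Gamma$ we have $m_1=m_2=a^{-2}$ and $m_3=a^{-4}$. Since $u_y=-n_\eta/J$,
$$p=\frac{\eta^2m_1m_2}J,\qquad1-p=\frac{\xi m_3}J,\qquad e^{6\lambda}=\xi^3\,\frac{m_1m_3}{m_2}.\tag{17}$$

## 7. Behaviour at infinity, and proof of (b)

In the $AdS_7$ case put $d=3$, $R^2=|x|^2+y^2$ and $\phi=1-u$. In the $AdS_4$ case put $d=6$, $R^2=|x|^2+4y$ and $\phi=V-1$. In the appropriate face chart, $\phi$ is a smooth function outside a ball of $\mathbb R^d$, and $R$ is the Euclidean radius.

By (4) and (8), $\phi\asymp R^{2-d}$. Rescaled elliptic estimates give the corresponding derivative bounds. Equation (1) or (6) then gives $\Delta_{\mathbb R^d}\phi=O(R^{2-2d})$. Representing a cutoff of $\phi$ as a Newtonian potential, we obtain
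$$\phi=QR^{2-d}+O(R^{3/2-d}),\qquad Q>0,\tag{18}$$
and this expansion may be differentiated. Its leading term is that of a vacuum solution. Using evenness in $y$, or radial symmetry in $Z$, we deduce
$$u_y/y\sim QR^{-3}\quad(AdS_7),\qquad V_y\sim-8QR^{-6}\quad(AdS_4).\tag{19}$$
Thus, for $y>0$, we have $0<p<1$ near infinity. By (17) the same holds near $\Gamma$.

Now apply Lemma 1 with $\Theta=1/u$ to
$$h=-u_y\quad(c=0)\qquad\text{and}\qquad h=yu_y-u\quad(c=1).$$
Both equations follow by differentiating (1). In both cases $h<0$ near infinity and near $\Gamma$, and $h_+\to0$ as $y\to0$ on $\mathcal D\cup\mathcal N$. So the convex function $P\ge0$ vanishes at both ends, and $h\le0$. The strong maximum principle gives $h<0$ for $y>0$. This proves (b).

We also need strict inequalities on the faces:
$$u_{yy}>0\ \text{ on }\mathcal N,\qquad V_y<0\ \text{ on }\mathcal D.\tag{20}$$
The first is Hopf's lemma for $u_y$. For the second, $V_y\le0$ satisfies
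$$(y\partial_y^2+3\partial_y)V_y+\Delta(V_y/V)=0.$$
With $y=|Y|^2/4$ and $Y\in\mathbb R^6$, the first operator is $\Delta_Y$. So the strong maximum principle applies at $Y=0$.

## 8. Smoothness of the spacetime: proof of (c)

**Over $\mathcal N$.** Combine $y$ and $S^2$ into $Y'\in\mathbb R^3$ with $|Y'|=y$. By (20), $p/y^2$ and $e^{2\lambda}$ are positive smooth functions of $(x,y^2)$. The only part of $g$ that needs checking is
$$\frac p{y^2}\Big(dy^2+\frac{y^2}{1-p}g_{S^2}\Big)=\frac p{y^2}\Big(|dY'|^2+\frac{p/y^2}{1-p}\,y^4g_{S^2}\Big).$$
It is smooth because $y^4g_{S^2}$ is a polynomial tensor in $Y'$.

For the flux,
$$y\,d\omega-\tfrac12u_y\,dx_1\wedge dx_2=\tfrac12(yu_{yy}-u_y)\,dx_1\wedge dx_2+y\,dy\wedge\omega_y.$$
Hence $F=y^3\beta_2+y^2dy\wedge\beta_1$, with forms $\beta_i$ smooth in $(t,x,y^2)$. Both $y^3\mathrm{vol}_{S^2}$ and $y^2dy\wedge\mathrm{vol}_{S^2}$ are smooth on $\mathbb R^3$, so $G$ is smooth.

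**Over $\mathcal D$.** Combine $y$ and $S^5$ into $Y\in\mathbb R^6$ with $|Y|^2=4y$. By (20), $(1-p)/y$ and $e^{2\lambda}/y$ are smooth and positive. We have
$$g=\frac{e^{2\lambda}}y\Big[-\frac{4y(dt+\omega)^2}{1-p}+|dY|^2-\frac{1-p}y\,dy^2+pV|dx|^2+\frac{yp}{1-p}\,g_{S^2}\Big].$$
This is smooth and Lorentzian. The form $F$ is smooth in $(t,x,y)$, so $G$ is smooth.

**Over $\Gamma$.** Use coordinates $(t,\sigma,\hat Y,\hat Y')$, where $\hat Y\in\mathbb R^6$, $\hat Y'\in\mathbb R^3$, $|\hat Y|^2=\xi$ and $|\hat Y'|=\eta$. They are compatible with the previous charts, since $Y=2\sqrt{\eta m_1}\,\hat Y$ and $Y'=\xi m_1\hat Y'$.

Let $\mathcal R$ be the ring of smooth functions of $(\sigma,\xi,\eta)$ with $\xi^{-1}$ and $\eta^{-1}$ adjoined. We first show that the coefficients of $g$ and $F$ lie in $\mathcal R$. This means that all apparent factors $1/J$ cancel.

By (17), $y^{-1}$ and $e^{2\lambda}$ lie in $\mathcal R$, and $(1-p)^{-1}\in J\mathcal R$. First derivatives of $D$ in $(x,y)$ lie in $J^{-1}\mathcal R$. This handles all terms of $e^{-2\lambda}g$ except
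$$g_3=\frac p{y^2}\big(dy^2+u|dx|^2\big)-\frac{(*d_xD)^2}{1-p}.$$
Put $S=|\nabla D|^2+uD_y^2$. Using $(*d_xD)^2=|\nabla D|^2|dx|^2-(dD-D_y\,dy)^2$, we find
$$(1-p)\,g_3=\frac p{y^2}dy^2-\frac{2p}y\,dy\,dD+dD^2+\Big(\frac{pu}{y^2}-S\Big)|dx|^2.$$
So it suffices to show that $S\in J^{-1}\mathcal R$. By (13),
$$S=|\nabla\Psi_y|^2-\Psi_{yy}\Delta\Psi+\chi D_y.$$
This is an $\mathcal R$-linear combination of $D_y$ and two $2\times2$ minors of the Hessian of $\Psi$ in $(\sigma,n,y)$. Each minor is a Jacobian determinant $\partial(f_1,f_2,f_3)/\partial(\sigma,n,y)$, with the $f_i$ among $\sigma,\ n,\ H_\sigma,\ \eta,\ \log\xi$. By the chain rule it lies in $J^{-1}\mathcal R$, as required.

For the flux, (13) gives $d(*d_x\Psi)=(\chi-u_y)\,dx_1\wedge dx_2-2\,dy\wedge\omega$. Hence
$$F=-4\,d\Big[\frac{yp}{1-p}\,dt+\frac y{1-p}\,\omega+\frac12*d_x\Psi\Big]+2\chi\,dx_1\wedge dx_2,$$
which has coefficients in $\mathcal R$.

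Under $\eta\mapsto-\eta$, $g$ is even and $F$ is odd. So each Cartesian component of $g$ and $G$ becomes smooth after multiplication by a power of $|\hat Y|^2|\hat Y'|^2$. These components are already known to be smooth off $\{\hat Y=\hat Y'=0\}$. We now remove the factors.

A smooth function is $|\hat Y|^2$ times a smooth function exactly when each homogeneous term of its Taylor series in $\hat Y$ is divisible by $|\hat Y|^2$, for all values of the other variables. (Sum the quotient series by Borel's lemma and divide the flat remainder.) This condition is closed in the other variables. In our case it holds for $\hat Y'\ne0$, so it also holds for $\hat Y'=0$. The same argument applies to $|\hat Y'|^2$. Removing the factors one at a time shows that $g$ and $G$ are smooth.

Finally, the volume density of $g$ is $64e^{2\lambda}pu\,dt\,dx\,dy\,\mathrm{vol}_{S^5}\mathrm{vol}_{S^2}$. By (17) it is comparable to $\xi^2\eta^2\,dt\,d\sigma\,d\xi\,d\eta\,\mathrm{vol}_{S^5}\mathrm{vol}_{S^2}$, which is a constant multiple of Lebesgue measure in our chart. So $g$ is nondegenerate over $\Gamma$, and it is Lorentzian by continuity. This proves (c). The field equations hold for $y>0$ by [LLM], and hence on all of $\mathcal M$.

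## 9. Causality: proof of (d)

Put
$$\Lambda=\frac{yS}{u_y}=p+\frac{y|\nabla D|^2}{u_y}.$$
We must show that $\Lambda\le1$. Its boundary behaviour is as follows.

* Near $\mathcal N$ it is smooth and even in $y$, by (20).
* On $\mathcal D$ it equals $1$.
* At $\Gamma$ it tends to $1$. Indeed, $D_n=(\eta m_1)_\eta/J$, $TD=O(1)$ and $y/u_y=\xi Jm_1/m_2$. So $y|\nabla D|^2/u_y=1-p+o(1)$ by (17).
* At infinity it tends to $0$ in the $AdS_7$ case and to $1$ in the $AdS_4$ case, by (18) and (19).

So if $\sup\Lambda>1$, the supremum is attained at a point with $y>0$ or on $\mathcal N$.

Consider the Boyer–Finley metric [BF]
$$\hat g=D_y\big(dy^2+u|dx|^2\big)+D_y^{-1}\vartheta^2,\qquad\vartheta=d\tau-*d_xD,$$
where $\tau$ is an auxiliary coordinate. It is Riemannian by (b). It is Hermitian for the holomorphic coordinates $z=x_1+ix_2$ and $\zeta=D+i\tau$. Its Kähler form $dy\wedge\vartheta+u_y\,dx_1\wedge dx_2$ is closed by (1). The form $e^{\zeta/2}dz\wedge d\zeta$ has constant norm, so $\hat g$ is Ricci-flat.

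On functions independent of $\tau$, its Laplacian is $\hat\Delta=u_y^{-1}(\Delta+\partial_yu\partial_y)$. With respect to $\hat g$,
$$N:=|dD|^2=\Lambda/y,\qquad\hat\Delta y=1,\qquad\langle dy,dD\rangle=1,\qquad\langle dy,d\tau\rangle=0.$$

Let $s=d\zeta$, and choose a unitary frame at a point so that $s=(s_1,0)$. Bochner's formula on a Ricci-flat Kähler manifold gives
$$\sum_i\partial_i\partial_{\bar i}\log|s|^2=\frac{|s_{2;1}|^2+|s_{2;2}|^2}{|s|^2}\ \ge\ \frac{|s_{1;2}|^2}{|s|^2}=\big|\partial_2\log|s|^2\big|^2,$$
where $s_{2;1}=s_{1;2}$ because $s$ is closed. In real terms,
$$\hat\Delta\log N\ge|(d\log N)^\perp|^2,$$
where $\perp$ is the projection orthogonal to $dD$ and $d\tau$.

We have $(dy)^\perp=dy-N^{-1}dD$ and $|(dy)^\perp|^2=|dy|^2-N^{-1}$. Put $\Phi=\log\Lambda=\log N+\log y$. Expanding the square and using $\hat\Delta\log y=1/y-|dy|^2/y^2$, we get
$$\hat\Delta\Phi+\frac2y\big\langle d\Phi,\ dy-N^{-1}dD\big\rangle\ge\frac1y\big(1-\Lambda^{-1}\big).$$
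After multiplication by $u_y$, this reads
$$\Delta\Phi+(u\Phi_y)_y+\frac{2u}y\Phi_y-\frac2\Lambda\big(\nabla D\cdot\nabla\Phi+u_y\Phi_y\big)\ge\frac{u_y}y\big(1-\Lambda^{-1}\big).$$

This excludes a maximum with $\Lambda>1$ and $y>0$. At such a maximum on $\mathcal N$, letting $y\to0$ and using (20) gives
$$\Delta\Phi+3u\Phi_{yy}\ge u_{yy}(1-\Lambda^{-1})>0,$$
which is also impossible. Hence $\Lambda\le1$, which is the inequality in (d). The plane wave attains equality.

Finally,
$$g^{-1}(dt,dt)=\tfrac14e^{-2\lambda}(\Lambda-1)\le0$$
for $y>0$, and so $g^{-1}(dt,dt)\le0$ on all of $\mathcal M$ by continuity. Thus $dt$ is a nowhere vanishing causal covector, and it cannot annihilate a timelike vector. So $t$ is strictly monotone along every timelike curve, and no timelike curve closes. This completes the proof of the theorem. ∎
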